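\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz-cd}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\title{Equivariant partition complexes and the root of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bergner, Bonventre, Calle, Chan, and Sarazola comparing the partition complex of a finite $G$-set with a category and a space of trees. The proof rests on one identity: the coarsest partition in a chain can be read off at the root of the associated tree. This identity yields the homeomorphism between partitions and trees, the equivariant homotopy equivalences, and the accompanying finality statement, without Quillen's Theorem A or any covering argument.
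\end{abstract}

\maketitle

\section{Introduction}

A chain of partitions of a finite set determines a rooted tree, with one inner edge for each non-singleton block that occurs. For example, the chain
\[ (12)(3)(4)(5)(6) < (12)(3)(4)(56) < (1234)(56) \]
gives a tree with three inner edges, which carry the sets of leaves $12$, $56$, and $1234$. Many chains give this same tree, but they all have the same last term, since cutting the tree at its root vertex separates the leaves into $(1234)(56)$. Our goal is to deduce the equivariant comparison of partitions and trees from this observation.

Let $G$ be a finite group and $A$ a finite $G$-set. Write $\cP(A)$ for the poset of non-trivial partitions of $A$, $\Delta\cP(A)$ for its category of simplices, $\cT(A)$ for the poset of reduced $A$-trees, and $\TT(A)$ for the space of measured $A$-trees. The functor $\lambda$ takes a chain of partitions to its last term, and the functor $\varphi$ takes it to its tree. A superscript $G$ indicates the variants built from equivariant partitions and from trees with a $G$-action. Definitions can be found in Sections \ref{sec:review} and \ref{sec:fixed}. The following is the main theorem of \cite{BBCCS}, together with the sharper finality statements from which it is derived there.

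\begin{theorem}[Theorems \ref{thm:homeo}, \ref{thm:equiv}, \ref{thm:initial}, \ref{thm:fixed}]\label{thm:main}
There are zig-zags of $G$-homotopy equivalences and of $G$-homeomorphisms
\[ \begin{tikzcd}[row sep=tiny]
\abs{\cP(A)} & \abs{\Delta\cP(A)} \ar[l,"\abs\lambda"'] \ar[r,"\abs\varphi"] & \abs{\cT(A)} \\
\abs{\cP(A)} & \TT(A) \ar[l,"\cong_G"'] \ar[r,"\cong_G"] & \abs{\cT(A)},
\end{tikzcd} \]
and the functors $\lambda$ and $\varphi$ are $G$-homotopy initial. On fixed points, these maps give the corresponding zig-zags for $\abs{\cP^G(A)}$, $\TT^G(A)$, and $\abs{\cT^G(A)}$, and the restricted functors are homotopy initial.
\end{theorem}

The proof in \cite{BBCCS} takes the homeomorphism $\abs{\cP(A)}\cong\TT(A)$ from Robinson \cite[Proposition 2.7]{Rob}. For $\varphi$, it adapts an argument of Heuts and Moerdijk \cite{HM}. The fixed points of each comma category are described by elementary layerings and covered by cones, the intersections of these cones are shown to be contractible, and an equivariant Theorem A is applied.

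We use instead the functor $r\colon\cT(A)\to\cP(A)$ that cuts a tree at its root vertex. The observation above says that $r\varphi=\lambda$, and the proof is summarized by the diagram
\[ \begin{tikzcd}[column sep=large]
\abs{\Delta\cP(A)} \ar[r,"\abs\varphi"] \ar[d,"\abs\lambda"'] & \abs{\cT(A)} \ar[d,"\beta"] \ar[dl,"\abs r"'] \\
\abs{\cP(A)} \ar[r,"h"'] & \TT(A).
\end{tikzcd} \]
The map $\beta$ is barycentric subdivision. The map $h$ is a homeomorphism, because the identity $r\varphi=\lambda$ recovers a weighted chain from its measured tree one term at a time. The upper triangle commutes, and the lower one commutes up to a straight-line homotopy. No choices are made, so equivariance is automatic. The diagram also shows that the two zig-zags agree up to $G$-homotopy.

The maps themselves are not new. The description of trees by nested sets is classical; see \cite{RW} and \cite[Theorem 3.1]{Fei}. The functor $r$ is the join map that Feichtner and M\"uller \cite[Proposition 3.3]{FM} show to be a homotopy equivalence using Quillen's fiber lemma. The map $h$ is inverse to Robinson's homeomorphism up to a rescaling of coordinates, and Lemma \ref{lem:expand} is an inductive form of his idea of cutting a tree at each distance from the root. The resulting subdivision of $\TT(A)$ was obtained by Ardila and Klivans \cite{AK} from Bergman complexes, and by Feichtner \cite{Fei} from stellar subdivisions. The poset of partitions carried by a given tree, with its greatest element, appears in work of Delucchi \cite[\S3.2]{Del}. Our contribution is the argument, in which the factorization $r\varphi=\lambda$ takes the place of all of these tools.

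\subsection*{Outline of the paper}
In Section \ref{sec:review} we describe partitions and trees as families of subsets and prove that $r\varphi=\lambda$. Section \ref{sec:background} contains two standard lemmas, with proofs. We make the comparison in Section \ref{sec:comparison} and pass to fixed points in Section \ref{sec:fixed}.

\section{Partitions and trees as nested sets}\label{sec:review}

In this section we recall the objects to be compared and put them into a common language. They are all empty if $A$ has fewer than three elements, so we assume that it has at least three.

For a finite simplicial complex $K$, we regard $\abs K$ as the space of non-negative functions on the vertices that have sum $1$ and whose support is a simplex. We write $\cF(K)$ for the poset of non-empty simplices under inclusion. The classifying space $\abs Q$ of a finite poset $Q$ is the realization of its complex of chains.

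\begin{definition}
A \emph{reduced $A$-tree} is a finite rooted tree whose leaves are labeled bijectively by $A$ and whose vertices each have at least two incoming edges. The root and the leaves are external edges, and the other edges are \emph{inner}. We take trees up to label-preserving isomorphism and require at least one inner edge. They form a poset $\cT(A)$, in which $T\le T'$ if $T$ results from contracting inner edges of $T'$.

A tree is \emph{measured} if its inner edges have lengths in $(0,1]$, the greatest being $1$. The space $\TT(A)$ of measured trees is a simplicial complex with one simplex for each tree, on which the barycentric coordinates are proportional to the lengths. The group $G$ acts on $\cT(A)$ and $\TT(A)$ by relabeling.
\end{definition}

\begin{definition}
A \emph{cluster} is a proper subset of $A$ with at least two elements. A set of clusters is \emph{nested} if any two of its members are disjoint or comparable under inclusion. We write $K(A)$ for the simplicial complex of nested sets.
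\end{definition}

\begin{lemma}\label{lem:trees}
There are $G$-equivariant identifications $\cT(A)=\cF(K(A))$ and $\TT(A)=\abs{K(A)}$.
\end{lemma}

\begin{proof}
For an edge $e$, let $\Lambda(e)\subseteq A$ be the non-empty set of leaves whose path to the root contains $e$. If $e$ lies strictly above $f$, then $\Lambda(e)\subsetneq\Lambda(f)$, since the tree is reduced. If neither edge lies above the other, the two sets are disjoint. Hence $\Lambda$ is injective, the inner edges give a nested set, and inclusions among the sets $\Lambda(e)$ determine the tree.

Conversely, given a non-empty nested set, take as edges its members, the singletons, and $A$. Attach each edge $S\ne A$ to the top of the smallest edge properly containing it. The edges attached to a non-singleton edge partition it into proper subsets, so the tree is reduced. These constructions are mutually inverse and equivariant. Contracting $e$ deletes $\Lambda(e)$ and changes no other set, so the orders and the simplices correspond.
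\end{proof}

From now on a tree \emph{is} a non-empty nested set. We likewise record a partition by its non-singleton blocks.

\begin{definition}
The poset $\cP(A)$ consists of the partitions of $A$ other than the discrete and indiscrete ones, ordered by coarsening. Thus an element $\pi$ is a non-empty set of pairwise disjoint clusters, and $\pi\le\rho$ if each member of $\pi$ is contained in a member of $\rho$.
\end{definition}

In particular, every partition is also a tree. We reserve $\le$ for coarsening and write $\subseteq$ for the order on trees.

\begin{definition}
The \emph{category of simplices} $\Delta Q$ of a poset $Q$ has as objects the order-preserving maps $\sigma\colon[k]\to Q$, for $k\ge0$. A morphism $\sigma\to\tau$ is an order-preserving map $\theta$ with $\sigma=\tau\theta$. The \emph{last vertex functor} $\lambda\colon\Delta Q\to Q$ is given by $\lambda(\sigma)=\sigma(k)$.
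\end{definition}

An object $\pi_0\le\dots\le\pi_k$ of $\Delta\cP(A)$ can be drawn as a layered tree, with an edge in layer $i$ for each block of $\pi_i$. The functor $\varphi\colon\Delta\cP(A)\to\cT(A)$ forgets the layers and removes the unary vertices. Doing so merges the edges that carry the same set of leaves, and so
\[ \varphi(\pi_0\le\dots\le\pi_k)=\pi_0\cup\dots\cup\pi_k. \]

\begin{remark}
We order trees as in \cite{HM}. In \cite{BBCCS} the arrows point in the direction of contraction, so the functor called $\varphi$ there is our $\varphi^{\mathrm{op}}$. It is homotopy final exactly when our $\varphi$ is homotopy initial. Classifying spaces are unaffected, since $\abs{\mathcal C^{\mathrm{op}}}\cong\abs{\mathcal C}$ naturally in $\mathcal C$.
\end{remark}

For a tree $T$, let $r(T)\subseteq T$ be the set of its maximal clusters.

\begin{lemma}\label{lem:root}
The assignment $r\colon\cT(A)\to\cP(A)$ is an order-preserving $G$-map. For any partitions $\pi_0\le\dots\le\pi_k$, the union $\pi_0\cup\dots\cup\pi_k$ is nested, and
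\[ r(\pi_0\cup\dots\cup\pi_k)=\pi_k. \]
In other words, $r\varphi=\lambda$.
\end{lemma}

\begin{proof}
The maximal members of a nested set are pairwise disjoint, and every member lies in a maximal one. Thus $r(T)$ is a partition, and $T\subseteq T'$ implies $r(T)\le r(T')$. Equivariance is clear. For $i\le j$, a member of $\pi_i$ lies in one member of $\pi_j$ and is disjoint from the others. Hence the union is nested, and taking $j=k$ shows that its maximal members are those of $\pi_k$.
\end{proof}

\section{Background on equivariant classifying spaces}\label{sec:background}

We now record the two general facts that we need. By a \emph{$G$-homotopy equivalence} we mean a $G$-map that has an equivariant inverse up to equivariant homotopies. A $G$-functor $F\colon\mathcal C\to\mathcal D$ is \emph{$G$-homotopy initial} if, for each object $d$ of $\mathcal D$, the space $\abs{F\downarrow d}$ is equivariantly contractible for the stabilizer $G_d$.

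Let $K$ be a finite simplicial complex with a $G$-action. For a simplex $s$, write $\one_s$ for its indicator function and $b(s)=\one_s/\#s$ for its barycenter. Barycentric subdivision is the $G$-homeomorphism $\beta\colon\abs{\cF(K)}\to\abs K$ that sends each vertex $s$ to $b(s)$ and is affine on simplices.

\begin{lemma}\label{lem:line}
Suppose that a $G$-map $f\colon\abs{\cF(K)}\to\abs K$ sends each simplex $s_0\subset\dots\subset s_k$ into the closed simplex $s_k$. Then $f$ is $G$-homotopic to $\beta$, and hence is a $G$-homotopy equivalence.
\end{lemma}

\begin{proof}
The map $\beta$ has the same property, so the equivariant homotopy $(1-t)f+t\beta$ stays in $\abs K$.
\end{proof}

\begin{lemma}\label{lem:last}
For a finite $G$-poset $Q$, the map $\abs\lambda\colon\abs{\Delta Q}\to\abs Q$ is a $G$-homotopy equivalence.
\end{lemma}

\begin{proof}
Let $K$ be the complex of chains in $Q$, and factor $\lambda$ as
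\[ \Delta Q\xrightarrow{\ \im\ }\cF(K)\xrightarrow{\ \max\ }Q. \]
Lemma \ref{lem:line} applies to $\abs{\max}$. For a chain $c$, let $\iota(c)\in\Delta Q$ be its strictly increasing enumeration. There is exactly one morphism $\sigma\to\iota(c)$ whenever $\im\sigma\subseteq c$. Hence $\iota$ is a $G$-functor with $\im\circ\,\iota=\id$, and there is an equivariant natural transformation $\id\Rightarrow\iota\circ\im$. The latter realizes to a $G$-homotopy, so $\abs{\im}$ is a $G$-homotopy equivalence as well.
\end{proof}

\section{Comparison of partitions and trees}\label{sec:comparison}

In this section we construct both zig-zags. We begin by recovering a weighted chain of partitions from a tree with edge lengths.

\begin{lemma}\label{lem:expand}
Let $w$ be a non-zero, non-negative function on clusters whose support is nested. Then $w$ has a unique expansion
\[ w=t_0\one_{\pi_0}+\dots+t_k\one_{\pi_k} \]
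with $\pi_0<\dots<\pi_k$ in $\cP(A)$ and all $t_i>0$.
\end{lemma}

\begin{proof}
Set
\[ \pi=r(\supp w),\qquad t=\min_{S\in\pi}w(S),\qquad w'=w-t\one_\pi. \]
Then $w'\ge0$, and $\supp w'$ is a subset of $\supp w$ that omits a member of $\pi$. We use induction on the size of the support.

For existence, we are done if $w'=0$. Otherwise, expand $w'$. By Lemma \ref{lem:root}, the last partition of that expansion is $r(\supp w')\le\pi$. It differs from $\pi$ because it is a subset of $\supp w'$, so we may append the term $t\one_\pi$.

For uniqueness, take any expansion of $w$. Lemma \ref{lem:root} gives $\pi_k=\pi$, and hence $t_k\le t$. If $t_k<t$, deleting the last term would leave the support unchanged, and the same lemma would give $\pi_{k-1}=\pi=\pi_k$, a contradiction. So the last term is $t\one_\pi$, and the other terms are determined by induction, applied to $w'$.
\end{proof}

\begin{example}
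On the tree from the introduction, let $w(12)=5$, $w(56)=3$, and $w(1234)=1$. The proof finds the terms of
\[ w=3\cdot\one_{\{12\}}+2\cdot\one_{\{12,\,56\}}+\one_{\{1234,\,56\}} \]
from right to left, and recovers the chain with which we began.
\end{example}

Since each partition is a simplex of $K(A)$, we can imitate barycentric subdivision and define
\[ h\colon\abs{\cP(A)}\to\TT(A),\qquad \sum_i u_i\,\pi_i\longmapsto\sum_i u_i\,b(\pi_i). \]
This map lands in $\TT(A)$ by Lemma \ref{lem:root}.

\begin{theorem}\label{thm:homeo}
The maps $\abs{\cP(A)}\xrightarrow{\,h\,}\TT(A)\xleftarrow{\,\beta\,}\abs{\cT(A)}$ are $G$-homeomorphisms.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:trees}, the map $\beta$ is the barycentric subdivision of $K(A)$. The map $h$ is continuous and equivariant. By Lemma \ref{lem:expand}, each $w\in\TT(A)$ has exactly one preimage, namely the point with coordinates $u_i=t_i\cdot\#\pi_i$; these sum to $1$ because the values of $w$ do. A continuous bijection of compact Hausdorff spaces is a homeomorphism.
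\end{proof}

\begin{theorem}\label{thm:equiv}
The maps $\abs\lambda$, $\abs r$, and $\abs\varphi$ are $G$-homotopy equivalences, and $h\abs\lambda$ is $G$-homotopic to $\beta\abs\varphi$.
\end{theorem}

\begin{proof}
For $\abs\lambda$, this is Lemma \ref{lem:last}. If $T_0\subset\dots\subset T_k$ is a chain of trees, then every $r(T_i)$ is a subset of $T_k$, so $h\abs r$ sends the corresponding simplex into the closed simplex $T_k$. By Lemma \ref{lem:line}, we have $h\abs r\simeq_G\beta$. Thus $\abs r$ is $G$-homotopic to the $G$-homeomorphism $h^{-1}\beta$. The remaining claims follow from $r\varphi=\lambda$.
\end{proof}

The zig-zags are now established. The finality statements, which we did not need for them, follow just as directly.

\begin{theorem}\label{thm:initial}
The functors $\varphi\colon\Delta\cP(A)\to\cT(A)$ and $\lambda\colon\Delta\cP(A)\to\cP(A)$ are $G$-homotopy initial.
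\end{theorem}

\begin{proof}
A union is contained in $T$ exactly when each of its terms is. Hence $\varphi\downarrow T=\Delta Q$ for the subposet $Q=\{\pi\in\cP(A):\pi\subseteq T\}$. This subposet has the greatest element $r(T)$, since $\pi\subseteq T$ implies $\pi=r(\pi)\le r(T)$. Similarly, $\lambda\downarrow\rho=\Delta Q$ for $Q=\{\pi:\pi\le\rho\}$, with greatest element $\rho$. In each case $\abs Q$ is a cone whose apex is fixed by the stabilizer, so it is equivariantly contractible. By Lemma \ref{lem:last}, so is $\abs{\Delta Q}$.
\end{proof}

\section{Equivariant partitions and $G$-trees}\label{sec:fixed}

It remains to identify the fixed points with the fully equivariant objects of \cite{BBCCS}.

\begin{definition}
The poset $\cP^G(A)$ consists of the surjections of $G$-sets $A\twoheadrightarrow B$ that are neither bijective nor constant. They are taken up to isomorphism under $A$ and ordered by equivariant factorization.

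The poset $\cT^G(A)$ consists of the reduced $A$-trees equipped with a root-preserving $G$-action for which the labeling is equivariant. They are taken up to isomorphism and ordered by contraction as before. The space $\TT^G(A)$ consists of such trees with $G$-invariant measurements. It is a simplicial complex with one simplex for each tree in $\cT^G(A)$, whose vertices correspond to the orbits of inner edges.
\end{definition}

\begin{lemma}\label{lem:fixed}
There are identifications
\[ \cP^G(A)=\cP(A)^G,\quad \Delta\cP^G(A)=(\Delta\cP(A))^G,\quad \cT^G(A)=\cT(A)^G,\quad \TT^G(A)\cong\TT(A)^G. \]
\end{lemma}

\begin{proof}
The fibers of an equivariant surjection form an invariant partition, and the blocks of an invariant partition form a quotient $G$-set of $A$. A factorization between equivariant surjections is automatically equivariant. This gives the first identification. The second follows, since $G$ acts on $\Delta\cP(A)$ without changing the maps $\theta$.

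An action on a tree that is compatible with the labels satisfies $\Lambda(ge)=g\Lambda(e)$. It is therefore unique, and it forces the nested set to be invariant. Conversely, $G$ acts on the tree constructed from an invariant nested set in Lemma \ref{lem:trees}. This gives the third identification.

Finally, a point of $\TT(A)$ is fixed exactly when it is constant on orbits of clusters. Such a point is uniquely a convex combination of the barycenters of the orbits in its support. Sending each vertex of $\TT^G(A)$ to the barycenter of its orbit thus gives a piecewise linear homeomorphism onto $\TT(A)^G$.
\end{proof}

\begin{theorem}\label{thm:fixed}
The functors $\cP^G(A)\xleftarrow{\,\lambda\,}\Delta\cP^G(A)\xrightarrow{\,\varphi\,}\cT^G(A)$ are homotopy initial and induce homotopy equivalences on classifying spaces, and there are homeomorphisms
\[ \abs{\cP^G(A)}\cong\TT^G(A)\cong\abs{\cT^G(A)}. \]
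\end{theorem}

\begin{proof}
For a category $\mathcal C$ with $G$-action, each point of $\abs{\mathcal C}$ is uniquely an interior point of a non-degenerate simplex, and $G$ permutes these simplices without changing coordinates. Hence $\abs{\mathcal C}^G=\abs{\mathcal C^G}$. Moreover, $(F\downarrow d)^G=F^G\downarrow d$ for a $G$-functor $F$ and a fixed object $d$. Equivariant homeomorphisms and homotopies restrict to fixed points, so the result follows from Theorems \ref{thm:homeo}, \ref{thm:equiv}, and \ref{thm:initial}, together with Lemma \ref{lem:fixed}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The statement for the fixed points of a subgroup $H\le G$ follows by regarding $A$ as an $H$-set.

\end{document}
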